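\documentclass[a4paper,leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{geometry}

\newcommand\R{\mathbb{R}}
\newcommand\ep{\varepsilon}
\newcommand\W{\mathcal{W}}
\newcommand\E{\mathcal{E}}
\newcommand\A{\mathcal{A}}
\newcommand\N{\mathcal{N}}
\newcommand\RR{\mathcal{R}}
\newcommand\I{\mathcal{I}}
\newcommand\dt{\,dt}
\newcommand\ds{\,ds}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{De Giorgi's approach to the Kirchhoff equation:\\ generic convergence and a counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Serra and Tilli, and in the nonhomogeneous case Tentarelli and Tilli, proved that De Giorgi's minimization scheme produces weak solutions of \emph{semilinear} hyperbolic equations. They left open whether semilinearity can be dropped, with the Kirchhoff equation as an explicit test case. We show that it cannot. In every dimension there are Schwartz initial data and a small source, continuous and compactly supported in time with values in $L^2$, for which a limit of the minimizers \emph{does not solve} the Kirchhoff equation. On the other hand, for a \emph{residual} set of data the whole family of minimizers converges strongly to a global weak solution which satisfies the energy identity.
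\end{abstract}

\noindent{\small AMS Subject Classification: 35L72, 35L90, 35B44, 49J45.}
\smallskip

\noindent{\small Keywords: De Giorgi conjecture, Kirchhoff equation, minimization, energy cascade, relative energy.}

\section{Introduction}

In this paper we study De Giorgi's minimization scheme for the Kirchhoff equation
\begin{equation}\label{kir}
w''=\Big(\int_{\R^d}|\nabla w|^2\,dx\Big)\Delta w+f\qquad\text{in }\R^+\times\R^d,
\end{equation}
with initial conditions
\begin{equation}\label{ic}
w(0)=w_0,\qquad w'(0)=w_1.
\end{equation}
This is the abstract equation $w''=-\nabla\W(w)+f$ for the convex functional
\begin{equation}\label{defW}
\W(v)=\frac14\Big(\int_{\R^d}|\nabla v|^2\,dx\Big)^2.
\end{equation}
The scheme consists in minimizing
\begin{equation}\label{defF}
F^g_\ep(w)=\int_0^\infty e^{-t/\ep}\Big(\frac{\ep^2}2\|w''\|_{L^2}^2+\W(w)-(g,w)_{L^2}\Big)\dt
\end{equation}
subject to \eqref{ic}, where $g$ is $f$ or a truncation of $f$ in time, and then letting $\ep\downarrow0$.

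De Giorgi \cite{DG} proposed this procedure for the defocusing nonlinear wave equation. Serra and Tilli proved his conjecture up to subsequences \cite{ST1} (see also \cite{Ste}) and extended it to abstract functionals \cite{ST2}. Tentarelli and Tilli \cite{TT} added a source $f\in L^2_{\rm loc}([0,\infty);L^2)$. Their main result \cite[Theorem 2.3]{TT} has two layers. Items (a)--(d) give minimizers, estimates, limits and an energy inequality for a large class of functionals, which includes \eqref{defW}. Item (e) states that every limit solves the equation, and it is proved only when the equation is semilinear. Both \cite{ST2} and \cite{TT} observe that no counterexample to this conclusion is known in the larger class, and \cite[Section 8, Example 6]{TT} lists its validity for \eqref{kir} as an open problem. Later work treats dissipative terms \cite{TT2,ABMS}, untruncated sources \cite{MP} and wave maps \cite{GW}. To our knowledge the problem has remained open.

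We prove that item (e) is false for \eqref{kir}, and that it is nevertheless true, in a much stronger form, for generic data. Both statements are contained in Theorem~\ref{main}.

The counterexample rests on three facts. First, a small force can move all the energy of a suitable solution from frequency $\lambda$ to frequency $2\lambda$ in a time $O(\lambda^{-1/71})$, hence to infinite frequency in finite time. Second, this cascade can be made to depend on a small auxiliary wave of arbitrarily high frequency. If the force that creates the auxiliary wave is removed, and the rest of the force is kept, the energy stays at the frequency it has reached. Third, for fixed $\ep$ the minimizer hardly reacts to forces of very high frequency. We use infinitely many auxiliary waves, and choose $\ep_i$ so that the minimizer reacts to the first $i-1$ of them but not to the $i$-th. Its energy then remains, undissipated, at a frequency which diverges with $i$. This energy disappears from the weak limit, but it still contributes to the coefficient of $\Delta w$.

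Energy transfer in Kirchhoff equations has been studied before. Baldi, Giuliani, Guardia and Haus \cite{BGGH} obtained small exchanges among resonant modes. The idea of gluing rescaled transitions between frequencies by means of a force is due to Ghisi and Gobbino \cite{GG2}. They derived blow-up, with a smooth force, from the assumption that for a suitable nonlinearity two simple modes are joined by a heteroclinic orbit; a blow-up counterexample is the subject of their recent preprint \cite{GG3}. We use no result from these papers. Our transitions are built for the nonlinearity in \eqref{kir} from slowly modulated periodic orbits, and our force is much less regular than that of \cite{GG2}. Blow-up alone would not contradict item (e), since the weak solutions in question may lose energy. In the positive direction, global solutions in the energy space are known for lacunary data \cite{GG1}, and for all data in the case of Pohozaev's integrable nonlinearity \cite{CKV}.

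The generic statement combines the relative energy method \cite{Daf,DST} with a Baire argument of the kind used in \cite{LY}.

\bigskip
\noindent\textbf{Remark on Notation.} We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and the inner product of $L^2=L^2(\R^d)$. The \emph{spectrum} of a function is the support of its Fourier transform in $x$. A function is \emph{band-limited} if its spectrum lies in a bounded set independent of $t$. We set
\[
\N v=v''-\|\nabla v\|^2\Delta v,\qquad |v|_T=\|v'\|_{L^2(0,T;L^2)}+\|\nabla v\|_{L^4(0,T;L^2)}.
\]

\section{Functional setting and main results}

Throughout, $d\ge1$ and $w_0,w_1\in H^1$. The functional $\W$ is given by \eqref{defW} on $H^1$ and equals $+\infty$ on $L^2\setminus H^1$.

\begin{definition}
Let $\ep\in(0,1)$. A source $g$ is \emph{$\ep$-admissible} if
\[
g(t)=0\ \text{ for }t>\ep^{-1/2},\qquad \int_0^\infty e^{-t}\|g(\ep t)\|^2\dt\le\ep^2,\qquad\int_0^\infty\|g\|^2\dt\le\frac1\ep.
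\]
In this case $w_\ep[g]$ denotes the minimizer of \eqref{defF} in $H^2_{\rm loc}([0,\infty);L^2)$ subject to \eqref{ic}. It exists by \cite[Proposition 4.1]{TT} and is unique by strict convexity.
\end{definition}

Given $f\in L^2_{\rm loc}([0,\infty);L^2)$, let $f_\ep=\chi_{(t_\ep,T_\ep)}f$ be the $\ep$-admissible truncations of \cite[Lemma 6.1]{TT}, where $t_\ep\to0$ and $T_\ep\to\infty$. We put $w_\ep=w_\ep[f_\ep]$. These are the minimizers considered in \cite{TT}. The data $(w_0,w_1,f)$ range in the Fr\'echet space
\[
\mathcal X=H^1\times H^1\times L^2_{\rm loc}([0,\infty);L^2).
\]

\begin{theorem}\label{main}
The following statements hold in every dimension $d\ge1$.
\begin{itemize}
\item[(a)] \textbf{Generic convergence.} There is a dense $G_\delta$ set $\mathcal G\subset\mathcal X$, whose intersection with $\{f=0\}$ is dense in $\{f=0\}$, with the following property. For data in $\mathcal G$ there is a global weak solution $w$ of \eqref{kir}--\eqref{ic} such that $|w_\ep-w|_T\to0$ as $\ep\downarrow0$ for every $T>0$, and
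\[
\frac12\|w'(t)\|^2+\W(w(t))=\frac12\|w_1\|^2+\W(w_0)+\int_0^t(f,w')\ds\qquad\text{for a.e. }t>0.
\]
\item[(b)] \textbf{Counterexample.} Let $\delta\in(0,1)$. There are Schwartz functions $w_0,w_1$, a source $f\in C([0,\infty);L^2)$ with compact support in $(0,2)$ and $\sup_t\|f(t)\|\le\delta$, and a sequence $\ep_i\downarrow0$, such that $w_{\ep_i}$ converges weakly in $H^1_{\rm loc}([0,\infty);L^2)$ to a function $w$ which is not a weak solution of \eqref{kir}. More precisely, for $1<t<11/10$ one has $\Delta w(t)\ne0$ and
\begin{equation}\label{defect}
w''=\big(\|\nabla w\|^2+\kappa(t)\big)\Delta w+f,\qquad\text{with }\kappa\ge\tfrac14\text{ a.e.}
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}
In (b) we have $f_\ep=f$ for small $\ep$, so the truncation plays no role. Thus the structural assumption in item (e) of \cite{TT} cannot simply be removed, even when $\W$ is a convex polynomial.
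\end{remark}

\begin{remark}
Part (b) concerns one sequence $\ep_i$. It does not exclude that another sequence, or an approximation of $f$ tailored to the example, leads to a weak solution. We also leave open whether a counterexample exists with $f\equiv0$, or for the $p$-Laplacian wave equation.
\end{remark}

\section{A preliminary tool: the relative energy}

We first recall what we need from \cite{TT}, written in the original time variable. Let
\[
\A_\ep h(t)=\frac1\ep\int_t^\infty e^{-(s-t)/\ep}h(s)\ds.
\]
Then $(1-\ep\partial_t)\A_\ep h=h$, and therefore
\begin{equation}\label{avg}
\int_0^t\A_\ep^2h\ds=\int_0^th\ds+\ep\big[\A_\ep h+\A_\ep^2h\big]_0^t.
\end{equation}
For $w=w_\ep[g]$ put $\E_\ep=\frac12\|w'\|^2+\A_\ep^2\W(w)$, and let $\E_0=\frac12\|w_1\|^2+\W(w_0)$. The function $\E_\ep$ is locally absolutely continuous, and
\begin{gather}
\A_\ep\W(w)(0)\le\W(w_0)+C\ep,\qquad\E_\ep(0)\le\E_0+C\sqrt\ep,\qquad\E_\ep'\le\A_\ep^2(g,w'),\label{TT1}\\
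w''=\A_\ep^2\big(g-\nabla\W(w)\big)\quad\text{in }H^{-1},\label{TT2}
\end{gather}
with $C$ depending only on $w_0,w_1$. These are Proposition 4.1 and Lemmas 5.3, 5.5 and 6.5 of \cite{TT}. Their proofs use only the first two admissibility conditions.

\begin{lemma}\label{lem-en}
Let $\ep_i\to0$, let $g_i$ be $\ep_i$-admissible and bounded in $L^2_{\rm loc}([0,\infty);L^2)$, and let $w^i=w_{\ep_i}[g_i]$. Then, for every $T>0$,
\begin{gather*}
\E_{\ep_i}(t)\le\E_0+\int_0^t(g_i,(w^i)')\ds+o(1)\quad\text{uniformly on }[0,T],\\
\limsup_i\max_{[0,T]}\|(w^i)'\|\le\sqrt{2\E_0}+2\limsup_i\|g_i\|_{L^1(0,T;L^2)}.
\end{gather*}
\end{lemma}

\begin{proof}
Drop the index and let $M(t)=\max_{[0,t]}\|w'\|$. Since $\int_0^\infty\|g\|\le\ep^{-3/4}$, integrating \eqref{TT1} gives $M(\ep^{-1/2})\le C\ep^{-3/4}$. Now apply \eqref{avg} to $h=(g,w')$ with $t\le T$. Split the integrals that define the boundary terms at $T+1$. By Cauchy--Schwarz and the exponential decay of the kernel,
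\[
\E_\ep(t)\le\E_0+\int_0^t(g,w')\ds+C_T\sqrt\ep\,M(T+1)+o(1).
\]
This first gives $M(T)\le C_T\ep^{-1/8}$ for every $T$. Hence $\sqrt\ep M(T+1)\to0$, and both claims follow.
\end{proof}

The \emph{relative energy} of $w$ with respect to $v$ is
\[
\RR(w|v)=\tfrac12\|w'-v'\|^2+\W(w)-\W(v)-\langle\nabla\W(v),w-v\rangle.
\]
With $a=\|\nabla w\|^2$, $c=\|\nabla v\|^2$ and $h=w-v$, it equals
\begin{equation}\label{Rexp}
\RR(w|v)=\tfrac12\|h'\|^2+\tfrac14(a-c)^2+\tfrac c2\|\nabla h\|^2.
\end{equation}
The parallelogram law gives
\begin{equation}\label{clark}
\W\big(\tfrac{w+v}2\big)+\W\big(\tfrac{w-v}2\big)\le\tfrac12\W(w)+\tfrac12\W(v).
\end{equation}
Hence $\RR(w|v)\ge\frac12\|h'\|^2+\frac1{32}\|\nabla h\|^4$, so that $\int_0^T\RR(w|v)$ controls $|w-v|_T$.

\begin{proposition}[Stability]\label{prop-stab}
Let $\ep_i,g_i,w^i$ be as in Lemma~\ref{lem-en}. Let $v\in H^2(0,T;L^2)$ be band-limited and satisfy $\|\nabla v'\|\le\Theta\|\nabla v\|$ on $[0,T]$. Then
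\[
\limsup_i\int_0^T\RR(w^i|v)\dt\le Te^{3\Theta T}(\RR_0+M\alpha),
\]
where $\RR_0$ is the value of $\RR(w^i|v)$ at $t=0$, and
\[
\alpha=\limsup_i\|g_i-\N v\|_{L^1(0,T;L^2)},\qquad M=\sqrt{2\E_0}+2\|\N v\|_{L^1(0,T;L^2)}+2\alpha+\max_{[0,T]}\|v'\|.
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem-en}, $\E_{\ep_i}$ is bounded on $[0,T]$. By \eqref{avg} and \eqref{TT1},
\begin{equation}\label{eE}
\int_0^t\Big(\tfrac12\|(w^i)'\|^2+\W(w^i)\Big)\ds\le\int_0^t\E_{\ep_i}\ds+C\ep_i.
\end{equation}
By \eqref{TT2}, $(w^i)''$ is bounded in $L^2(0,T;H^{-1})$ and $(1-\ep_i\partial_t)^2(w^i)''=g_i-\nabla\W(w^i)$. Take a subsequence which realizes the upper limit and along which $w^i$, $g_i$, $\nabla\W(w^i)$, $\E_{\ep_i}$ have weak limits $w$, $\bar g$, $\Xi$, $\bar\E$. Then $w''=\bar g-\Xi$, and $w$ satisfies \eqref{ic}.

Write $\RR(u|v)=\frac12\|u'\|^2+\W(u)+L(u)$, where $L$ is affine in $u$, and let $\bar\RR=\bar\E+L(w)$. By \eqref{eE},
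\begin{equation}\label{Rbar}
\limsup_i\int_0^t\RR(w^i|v)\ds\le\int_0^t\bar\RR\ds\qquad\text{for }t\le T.
\end{equation}
With $g=\N v$, differentiation gives
\[
\frac d{dt}L(w)=-(g,w')+(g-\bar g,v')+\big\langle\Xi-\nabla\W(v)-D^2\W(v)(w-v),v'\big\rangle.
\]
In the notation of \eqref{Rexp}, applied to $w^i$, the last term is the weak limit of
\[
(a_i-c)(\nabla h_i,\nabla v')+\|\nabla h_i\|^2(\nabla v,\nabla v')\le\Theta\Big(|a_i-c|\sqrt c\,\|\nabla h_i\|+c\|\nabla h_i\|^2\Big)\le3\Theta\,\RR(w^i|v).
\]
Adding the inequality of Lemma~\ref{lem-en}, we find $\bar\RR(t)\le\RR_0+M\alpha+3\Theta\int_0^t\bar\RR\ds$ for a.e.\ $t$. Gr\"onwall's lemma and \eqref{Rbar} conclude the proof.
\end{proof}

\begin{lemma}[Forces of high frequency]\label{lem-inv}
Let $g_1,g_2$ be $\ep$-admissible. Assume that $\sup_t\|g_1-g_2\|\le1$ and that the spectrum of $g_1-g_2$ lies in $\{|\xi|\ge\Lambda\}$, where $\Lambda\ge1$. Then $|w_\ep[g_1]-w_\ep[g_2]|_T\le C_{\ep,T}\Lambda^{-1/3}$.
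\end{lemma}

\begin{proof}
Let $h=w_\ep[g_1]-w_\ep[g_2]$. Compare each minimizer with the midpoint of the two, add the two inequalities, and use \eqref{clark}. This gives
\[
F_\ep^0(h/2)\le\frac14\int_0^\infty e^{-t/\ep}(g_1-g_2,h)\dt\le\frac1{4\Lambda}\int_0^\infty e^{-t/\ep}\|\nabla h\|\dt.
\]
By Young's inequality $F^0_\ep(h/2)\le C\Lambda^{-4/3}$. Since $h'(0)=0$, the claim follows.
\end{proof}

\section{Proof of Theorem \ref{main}: part (a)}

Let $\mathcal D$ be the set of band-limited data for which there is $R>0$ with
\[
P_Rf=0,\qquad(P_Rw_1,\partial_{x_1}P_Rw_0)\ne0,
\]
where $P_R$ is the Fourier projection onto $\{|\xi|>R\}$. Cutting off the frequencies above $R$, and adding to $w_0,w_1$ small functions with spectrum in $\{R<|\xi|<R+1\}$, we see that $\mathcal D$ is dense in $\mathcal X$. Likewise $\mathcal D\cap\{f=0\}$ is dense in $\{f=0\}$.

For $p\in\mathcal D$, equation \eqref{kir} is an ordinary differential equation in a Hilbert space of band-limited functions. By the energy identity it has a global solution $v_p$. The quantity $(P_Rv_p',\partial_{x_1}P_Rv_p)$ is conserved, so $\nabla v_p$ never vanishes. Hence Proposition~\ref{prop-stab} applies to $v_p$ on every interval $[0,N]$, $N\in\mathbb N$. It yields an open neighbourhood $U_{p,N}$ of $p$, of diameter at most $1/N$, such that
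\[
\limsup_{\ep\downarrow0}|w_\ep-v_p|_N\le1/N\qquad\text{for all data in }U_{p,N}.
\]
Let $\mathcal G=\bigcap_N\bigcup_{p\in\mathcal D}U_{p,N}$. This is a $G_\delta$ set which contains $\mathcal D$.

For data in $\mathcal G$, the family $w_\ep$ is Cauchy for each $|\cdot|_T$ and satisfies $w_\ep(0)=w_0$. Thus it has a limit $w$, which satisfies \eqref{ic} as in the proof of Proposition~\ref{prop-stab}. Moreover, there are $p_N\in\mathcal D$ converging to the data with $|w-v_{p_N}|_N\le1/N$. The equation and the energy identity for $v_{p_N}$ pass to the limit under this strong convergence. \qed

\section{Periodic orbits and first properties}

For $j\ge j_0$, with $j_0$ large, we set
\[
\lambda_j=2^j,\qquad\mu_j=\lambda_j^{-1/71},\qquad\zeta_j=\mu_j^4,\qquad\eta_j=\mu_j^{20},\qquad\omega_j^\pm=\lambda_j(1\pm\eta_j)^{-1/2}.
\]
The two frequencies $\omega_j^\pm$ form \emph{level} $j$. The frequencies $3\lambda_j$ are called \emph{auxiliary}. For each frequency $\omega$ of either kind, fix a complex function $\varphi_\omega$ whose Fourier transform is smooth and supported in a small ball within distance $1$ of $(\omega,0,\dots,0)$. We take these balls pairwise disjoint, and arrange that
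\[
\|\varphi_\omega\|=1,\qquad\|\nabla\varphi_\omega\|=\omega,\qquad\|(\Delta+\omega^2)\varphi_\omega\|\le e^{-\omega^5}.
\]
For a finite family $q=(q_\omega(t))$ of complex functions, and a function $c(t)$, define
\[
\I q=\sqrt2\sum_\omega\omega^{-1}\operatorname{Re}(q_\omega\varphi_\omega),\qquad r[q,c]_\omega=\omega^{-1}\big(q_\omega''+\omega^2c\,q_\omega\big).
\]
Then $\|\nabla\I q\|=|q|$, the Euclidean norm of $q$. If all the frequencies involved are at least $\omega_*$, then
\begin{equation}\label{modes}
\Big\|\N\I q-\sqrt2\sum_\omega\operatorname{Re}\big(r[q,|q|^2]_\omega\,\varphi_\omega\big)\Big\|\le|q|^3e^{-\omega_*^5},
\end{equation}
and the term subtracted from $\N\I q$ has norm $|r[q,|q|^2]|$.

We shall look for functions $z(t)$, $c(t)$, $b(t)$ such that $r[z,c]$ is small and
\begin{equation}\label{constr}
c=|z|^2+b^2c^{-1/2}.
\end{equation}
The last term will eventually be supplied by an auxiliary frequency. As is customary for Hill's equation \cite{MW}, we work with the squared moduli $|z_\omega|^2$, which solve a linear equation of third order when $r[z,c]=0$.

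In the rest of this section $\eta$ is a small parameter, and functions are real and $2\pi$-periodic in a variable $\theta$. They belong to $H=H^{10}(\R/2\pi\mathbb Z)$, and primes denote derivatives in $\theta$. We write $\langle\sigma\rangle$ for the mean, $[\sigma]_m$ for the coefficient of $e^{im\theta}$, and $\Pi_n$ for the projection onto $E_n=\operatorname{span}\{\cos n\theta,\sin n\theta\}$. The symbol $O(\eta^k)$ stands for $\eta^k$ times a smooth function of $\eta$ and of all the parameters, with values in $\mathbb C$ or $H$. The symbol $O(J_2)$ has the analogous meaning.

Let $\gamma_1=1$ and $\gamma_2=2^{-20/71}$. For $n=1,2$ and $\Gamma=1+\eta h$ with $\langle h\rangle=0$, put
\[
\nu_n^\pm=n(1\pm\gamma_n\eta)^{-1/2},\qquad P_n^\pm\sigma=(\nu_n^\pm)^{-2}\sigma'''+\Gamma\sigma'+\tfrac12\Gamma'\sigma.
\]
These operators are skew-adjoint. When $\eta=\eta_j$ we have $\lambda_j\nu_n^\pm=\omega^\pm_{j+n-1}$.

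\begin{lemma}\label{lem-lin}
Let $h$ range in a bounded set, and let $J\in\R$ and $Y\in E_n$. For small $\eta\neq0$ there is a unique $\sigma\in H$ with $\langle\sigma\rangle=J$ and $P_n^\pm\sigma=\eta Y+{\rm const}$. It depends smoothly on $(\eta,h,J,Y)$ up to $\eta=0$, where
\[
\sigma=J+\Pi_n\sigma,\qquad\mp\gamma_n(\Pi_n\sigma)'+\tfrac J2(\Pi_nh)'=Y.
\]
\end{lemma}

\begin{proof}
The harmonics $m\ne0,\pm n$ of $P_n^\pm\sigma$ must vanish. The $E_n$ component of the equation, divided by $\eta$, reads
\[
\Pi_n\big(\mp\gamma_n\sigma'+h\sigma'+\tfrac12h'\sigma\big)=Y.
\]
This linear system is polynomial in $(\eta,h)$. At $\eta=0$ it is triangular. Indeed, $n^{-2}\partial^3+\partial$ is invertible on the harmonics $m\ne0,\pm n$. Moreover $\Pi_n(h\sigma'+\frac12h'\sigma)=0$ for $\sigma\in E_n$, because
\[
[h\sigma'+\tfrac12h'\sigma]_m=i\sum_l(m-l/2)[h]_l[\sigma]_{m-l}
\]
and $[h]_0=0$. So the system is invertible at $\eta=0$, and hence for small $\eta$.
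\end{proof}

Our parameters are $\varpi=(J_1,J_2,b,x_1,x_2,\beta_1,\beta_2,\psi)$. They range in the compact set
\[
J_n\ge0,\qquad1\le J_1+J_2\le2,\qquad|b|,|x_n|,|\psi|\le1,\qquad|\beta_n|\le B,
\]
where $B$ is a large constant. Put $\theta_1=\theta$, $\theta_2=2\theta+\psi$ and
\[
h=2\gamma_1x_1\cos\theta_1+2\gamma_2x_2\cos\theta_2+h^\perp,
\]
where $h^\perp$ contains only harmonics $|m|\ge3$. Apply Lemma~\ref{lem-lin} with $(J,Y)=(1,0)$ and with $(J,Y)=(0,\mp n\gamma_n\cos\theta_n)$. We obtain, respectively,
\[
\hat\sigma_n^\pm=1\pm x_n\cos\theta_n+O(\eta),\qquad\check\sigma_n^\pm=\sin\theta_n+O(\eta).
\]
Testing their equations with $\hat\sigma_n^\pm$ determines the constants:
\begin{equation}\label{Phat}
P_n^\pm\hat\sigma_n^\pm=0,\qquad P_n^\pm\check\sigma_n^\pm=\eta n\gamma_n\big(\tfrac12x_n\mp\cos\theta_n+O(\eta)\big).
\end{equation}
Finally, for real numbers $p_1,p_2$, let
\[
\sigma_n^\pm=\tfrac12(J_n\pm\eta\beta_n)\hat\sigma_n^\pm+\tfrac12\eta p_n\check\sigma_n^\pm,\qquad s_n=\sigma_n^++\sigma_n^-,\qquad\Omega^3=J_1+J_2+b^2\langle\Gamma^{-1/2}\rangle.
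\]
By \eqref{Phat},
\begin{equation}\label{Psig}
P_n^\pm\sigma_n^\pm=\Phi_n\big(\tfrac12x_n\mp\cos\theta_n+O(\eta)\big),\qquad\Phi_n:=\tfrac12n\gamma_n\eta^2p_n.
\end{equation}

\begin{proposition}\label{prop-per}
For small $\eta$ there are locally unique $h^\perp=O(\eta)$, $p_1,p_2$ and $G_1,G_2$, smooth in $(\eta,\varpi)$, such that
\begin{equation}\label{per}
\Omega^3\Gamma-b^2\Gamma^{-1/2}-s_1-s_2=\eta\,(G_1\cos\theta_1+G_2\cos\theta_2).
\end{equation}
They have the following properties.
\begin{itemize}
\item[(i)] If $\psi=0$, then $p_1=p_2=0$ and $\Gamma$ is even. If $x_1=0$, then $\Gamma$ is $\pi$-periodic.
\item[(ii)] With $A_2=\gamma_2(\frac53J_1+3b^2)$ and a smooth function $A_1(\varpi)$,
\[
G_1=x_1\big(A_1-\beta_1+O(\eta)\big),\qquad G_2=(A_2-\beta_2)x_2+O(J_2)+O(\eta).
\]
Neither $A_1$ nor the term $O(J_2)$ depends on $\beta_1,\beta_2$.
\item[(iii)] For $|x_2|\ge1/4$, the equations $G_1/x_1=G_2=0$ determine $\beta_1,\beta_2$ as smooth functions of the other variables. With this choice, if also $|x_1|\ge1/4$,
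\begin{equation}\label{flux}
\Phi_nx_n=(-1)^n\,\tfrac32\gamma_2(J_1+J_2+b^2)\,\eta^3x_1^2x_2\sin\psi+O(\eta^4).
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
Let $u_n=\sigma_n^+-\sigma_n^-$ and $\Gamma_l=[\Gamma]_l$. The sum and the difference of the equations \eqref{Psig} give
\begin{align}
\Big(1-\frac{m^2}{n^2}\Big)[s_n]_m-\gamma_n\eta\frac{m^2}{n^2}[u_n]_m+\sum_{l\ne0}\Big(1-\frac l{2m}\Big)\Gamma_l[s_n]_{m-l}&=0\quad(m\ne0),\label{S}\\
\Big(1-\frac{m^2}{n^2}\Big)[u_n]_m-\gamma_n\eta\frac{m^2}{n^2}[s_n]_m+\sum_{l\ne0}\Big(1-\frac l{2m}\Big)\Gamma_l[u_n]_{m-l}&=0\quad(m\ne0,\pm n).\label{D}
\end{align}
Since $s_n=J_n+O(\eta)$ and $u_n=J_nx_n\cos\theta_n+O(\eta)$, equation \eqref{S} implies
\begin{equation}\label{first}
[s_n]_m=\frac{J_nn^2}{2(m^2-n^2)}\,\Gamma_m+O(\eta^2)\qquad(m\ne0,\pm n).
\end{equation}
Write $S(\Gamma)=\Omega^3\Gamma-b^2\Gamma^{-1/2}$. Its first two derivatives at $\Gamma=1$, with $\Omega$ held fixed, are $S_1=\Omega^3+\frac12b^2$ and $S_2=-\frac34b^2$.

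The left-hand side of \eqref{per} has zero mean and vanishes at $\eta=0$. Divide it by $\eta$ and set $\eta=0$. By \eqref{first}, the harmonics $|m|\ge3$ of the result are
\[
\Big(S_1-\sum_n\frac{J_nn^2}{2(m^2-n^2)}\Big)[h]_m,
\]
and the factor is at least $\frac35(J_1+J_2)$. The $E_n$ component is $-\beta_nx_n\cos\theta_n-p_n\sin\theta_n$, plus terms independent of $\beta_1,\beta_2,p_1,p_2$. The implicit function theorem therefore yields $h^\perp,p_1,p_2$ which cancel the harmonics $|m|\ge3$ and the coefficients of $\sin\theta_n$. This proves \eqref{per}.

Uniqueness and the symmetries $\theta\mapsto-\theta$ and $\theta\mapsto\theta+\pi$ give (i), and show that $G_1$ is odd in $x_1$. For $\eta=J_2=0$, \eqref{first} gives $G_2=2\gamma_2(S_1-J_1/6)x_2-\beta_2x_2$. This proves (ii). The first claim of (iii) follows, because the solutions $\beta_n$ at $\eta=0$ are bounded independently of $B$. We fix $B$ larger than twice this bound and than $2\max A_2$.

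It remains to prove \eqref{flux}. We now have $s_1+s_2=S(\Gamma)$. For $|m|\ge3$, both $\Gamma_m$ and $[s_n]_m$ are $O(\eta^2)$. Also $\gamma_n\eta[u_n]_n=\frac12J_n\Gamma_n+O(\eta^2)$. Up to errors $O(\eta^2)$, \eqref{D} and \eqref{first} give
\begin{gather*}
[u_1]_2=\tfrac14\Gamma_1[u_1]_1,\qquad[u_2]_1=-2\bar\Gamma_1[u_2]_2,\\
[s_1]_1=(S_1+\tfrac23J_2)\Gamma_1,\qquad[s_2]_2=(S_1-\tfrac16J_1)\Gamma_2.
\end{gather*}
Up to errors $O(\eta^3)$, equation \eqref{S} for $(n,m)=(1,2)$ and $(2,1)$ reads
\begin{align*}
3[s_1]_2&=-4\eta[u_1]_2+\tfrac12J_1\Gamma_2+\tfrac34\Gamma_1[s_1]_1,\\
\tfrac34[s_2]_1&=\tfrac14\gamma_2\eta[u_2]_1-\tfrac12J_2\Gamma_1-\tfrac32\bar\Gamma_1[s_2]_2.
\end{align*}
With the same error, $[s_1]_1=S_1\Gamma_1+S_2\bar\Gamma_1\Gamma_2-[s_2]_1$. Substituting, we obtain
\begin{align*}
[s_1]_1&=(S_1+\tfrac23J_2)\Gamma_1+\big(S_2+2S_1+\tfrac13(J_2-J_1)\big)\bar\Gamma_1\Gamma_2+O(\eta^3),\\
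[s_1]_2&=\tfrac16J_1\Gamma_2+\big(\tfrac14S_1+\tfrac16(J_2-J_1)\big)\Gamma_1^2+O(\eta^3).
\end{align*}
Consequently
\[
\langle\Gamma's_1\rangle=\sum_{m>0}2m\operatorname{Im}\big(\bar\Gamma_m[s_1]_m\big)=(2S_2+3S_1)\operatorname{Im}(\bar\Gamma_1^2\Gamma_2)+O(\eta^4).
\]
Here $2S_2+3S_1=3\Omega^3$ and $\bar\Gamma_1^2\Gamma_2=\gamma_2\eta^3x_1^2x_2e^{i\psi}$. Moreover $\langle\Gamma's_2\rangle=-\langle\Gamma's_1\rangle$, since $\langle\Gamma'S(\Gamma)\rangle=0$. Finally, adding the means of the two equations \eqref{Psig} gives $\Phi_n(x_n+O(\eta))=-\frac12\langle\Gamma's_n\rangle$, and \eqref{flux} follows.
\end{proof}

\begin{remark}
The coefficient $2S_2+3S_1$ vanishes when $S$ is an affine function of $\Gamma^{-1/2}$. This is the case of Pohozaev's nonlinearity, in agreement with the equicontinuity of orbits proved in \cite{CKV}.
\end{remark}

\section{The energy cascade}

We first explain how to recover a complex function from its squared modulus. Let $\Gamma$ and $\Sigma>0$ be functions of $\theta$, not necessarily periodic, and let $P\Sigma=\nu^{-2}\Sigma'''+\Gamma\Sigma'+\frac12\Gamma'\Sigma$. Suppose that
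\[
\ell^2:=\tfrac12\Sigma\Sigma''-\tfrac14(\Sigma')^2+\tfrac14\nu^2\Gamma\Sigma^2>0.
\]
A \emph{lift} of $\Sigma$ is a function $Q=\sqrt\Sigma\,e^{i\phi}$ with $\phi'=\ell/\Sigma$, where $\ell>0$. Direct differentiation gives
\begin{equation}\label{lift}
\ell'=\frac{\nu^2\Sigma\,P\Sigma}{4\ell},\qquad Q''+\frac{\nu^2}4\Gamma Q=\frac{i\nu^2P\Sigma}{4\ell}\,Q,\qquad|Q'|^2=\frac12\Sigma''+\frac{\nu^2}4\Gamma\Sigma.
\end{equation}
For $\Gamma=1$, $\nu=n$ and $\Sigma=\frac J2(1\pm x\cos\theta_n)$ one finds $\ell^2=n^2J^2(1-x^2)/16$. We shall keep this quantity fixed while energy is exchanged. To this end we put, for $J\ge\zeta_j$,
\[
\mathsf x_j(J)=\sqrt{1-3\zeta_j^2/(4J^2)}\in[\tfrac12,1).
\]

\begin{definition}
Let $b\in[0,1]$. In Proposition~\ref{prop-per} take
\[
\eta=\eta_j,\qquad\psi=J_2=\beta_2=0,\qquad J_1=1+\zeta_j,\qquad x_1=\mathsf x_j(J_1),
\]
and let $(\beta_1,x_2)$ be the unique solution of $G_1=G_2=0$, which exists by (ii). Since $\eta_j\ll\zeta_j^2$, the functions $\sigma_1^\pm$ have lifts $Q^\pm$. A \emph{$(j,b)$-orbit} is a pair $(z,c)$ of the form
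\[
z_{\omega_j^\pm}(t)=\Omega^{-1/2}Q^\pm(\theta),\qquad c(t)=\Omega^2\Gamma(\theta),\qquad\theta=\theta_0+2\lambda_j\Omega t,
\]
all other components of $z$ being zero. It satisfies \eqref{constr} and $r[z,c]=0$.
\end{definition}

\begin{proposition}[Transitions]\label{prop-trans}
There is a constant $C$ such that, for $j\ge j_0$, every $(j,b_0)$-orbit can be continued, from any instant, in each of the following ways.
\begin{itemize}
\item[(i)] To a $(j+1,b_0)$-orbit, in time at most $C\mu_j$, using only levels $j$ and $j+1$, with $b\equiv b_0$.
\item[(ii)] To a $(j,b_1)$-orbit, in time at most $\tau$, using only level $j$, with $b$ smooth and monotone and $|b'|\le C|b_1-b_0|/\tau$. Here $b_1\in[0,1]$ and $\tau\in[\mu_j,1]$ are arbitrary.
\end{itemize}
The continuation coincides with the two orbits near the ends of its time interval and satisfies \eqref{constr}. Moreover $z$, $c$ and $r=r[z,c]$ are of class $C^2$ and, for $l=0,1,2$,
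\begin{equation}\label{est}
|\partial_t^lr|\le C\mu_j\lambda_j^l,\qquad|\partial_t^lz|+|\partial_t^lc|\le C\lambda_j^l,\qquad|c-(1+b^2)^{2/3}|\le C\mu_j.
\end{equation}
\end{proposition}

\begin{proof}
Drop the index $j$ from $\lambda,\mu,\zeta,\eta$, and let $\rho=\mu^{70}$, so that $\lambda\rho=1/\mu$. We let $\varpi$ depend slowly on $\theta$, always with $G_1=G_2=0$. Denote by $\Gamma,\Omega,\Sigma_n^\pm,\hat\Sigma_n^\pm$ the functions of $\theta$ obtained in this way from $\Gamma,\Omega,\sigma_n^\pm,\hat\sigma_n^\pm$. In this proof primes, including those in $P_n^\pm$, are total derivatives in $\theta$. We write $O_2(\cdot)$ for a bound which also holds for the first two derivatives.

Given $Q=(Q_n^\pm)$ with $|Q_n^\pm|^2=\Sigma_n^\pm$, define
\[
\frac{d\theta}{dt}=2\lambda\Omega,\qquad z=\Omega^{-1/2}Q,\qquad c=\Omega^2\Gamma.
\]
Then \eqref{per} is exactly \eqref{constr}, and each component of $r$ equals
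\begin{equation}\label{res}
\frac{4\lambda\Omega^{3/2}}\nu\Big(Q''+\frac{\nu^2}4\Gamma Q-\frac{(\sqrt\Omega)''}{\sqrt\Omega}\,Q\Big).
\end{equation}

\emph{Step 1: the path of parameters for} (i). There are five phases, each of length $1/\rho$ in $\theta$. In each of them $\varpi$ is a function of $\rho\theta$ which is constant near the ends. We take $\psi=0$ except in Phase 3. In Phases 1--4, $\beta_1$ is determined by $G_1/x_1=0$. In Phases 3--5, $\beta_2$ is determined by $G_2=0$. Parameters not mentioned stay constant.

\emph{Phase 1.} Keep $\beta_2=0$ and raise $\sqrt{J_2}$ from $0$ to $\sqrt{\zeta_{j+1}}$. Since $A_2\ge1$, the equation $G_2=0$ determines $x_2=O(\zeta)$ smoothly.

\emph{Phase 2.} Move $(x_2,\beta_2)$ in $\{G_2=0\}$ until $|x_2|$ first equals $1/2$. This is done as follows. As a function of $(x_2,\beta_2)$, $G_2$ is $O(\zeta)$-close to $x_2(A_2-\beta_2)$ in every $C^l$ norm. Expand it at its critical point by Taylor's formula with integral remainder, and factor the resulting indefinite quadratic form. This gives $G_2=Z_1Z_2-e$, where $e$ is a small constant and $(Z_1,Z_2)$ are coordinates $O(\zeta)$-close to $(x_2,A_2-\beta_2)$ in every $C^l$ norm. At the starting point $Z_2>0$, so that point lies on the curve
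\[
Z_1=\pm\big(\sqrt{s^{14}+|e|}+s^7\big),\qquad Z_2=\sqrt{s^{14}+|e|}-s^7,
\]
where $\pm$ is the sign of $e$ (either sign if $e=0$). We follow this curve by increasing $s$ over a bounded interval. By homogeneity in $(s,|e|^{1/14})$, its derivatives in $s$ up to order six are bounded uniformly in $e$.

\emph{Phase 3.} Raise $J_2$ from $\zeta_{j+1}$ to $1+\zeta_{j+1}$, keeping $J_1+J_2$ constant. Take $x_1=\mathsf x_j(J_1)$ and $|x_2|=\mathsf x_{j+1}(J_2)$. Define the small angle $\psi$ by
\begin{equation}\label{psi}
\tfrac32\gamma_2(J_1+J_2+b^2)\,\eta^3x_1^2x_2\sin\psi=-J_2'.
\end{equation}
This is possible because $\rho/\eta^3=\mu^{10}$. At the end $J_1=\zeta_j$ and $x_1=1/2$.

\emph{Phase 4.} Lower $x_1$ to $0$. From now on $G_1=0$ for every $\beta_1$.

\emph{Phase 5.} Bring $\beta_1$ to $0$, and then $\sqrt{J_1}$ to $0$.

For $1\le l\le6$ we have $\varpi^{(l)}=O(\rho^l)$ outside Phase 3. In Phase 3 we have $\varpi^{(l)}=O((\rho/\zeta)^l)$ and $\psi^{(l)}=O(\mu^{10}(\rho/\zeta)^l)$. In particular $(\sqrt\Omega)''=O_2(\rho^2/\zeta^2)$. The total duration is $O(1/(\lambda\rho))=O(\mu)$.

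\emph{Step 2: the estimates.} We claim that $Q$ can be chosen so that
\begin{equation}\label{goal}
Q=O_2(1),\qquad Q''+\tfrac14\nu^2\Gamma Q=O_2(\rho\mu^2).
\end{equation}
By \eqref{res}, this implies \eqref{est}.

Consider first $n=2$ in Phases 1--2, and $n=1$ in Phases 4--5. Here $|x_n|\le1/2$, so $\hat\Sigma_n^\pm$ and its $\ell$ are bounded below by a positive constant. By \eqref{Phat}, $P_n^\pm\hat\Sigma_n^\pm=O_2(\rho)$. Let $Q_n^\pm$ be a lift of $\hat\Sigma_n^\pm$ multiplied by $a=\sqrt{(J_n\pm\eta\beta_n)/2}$. Since $a=O(\mu^2)$ and $a',a''=O_2(\rho\mu^2)$, \eqref{lift} gives \eqref{goal}.

In all the other cases $J_n^2(1-x_n^2)=\frac34\zeta_{j+n-1}^2$ is constant, so that $(J_nx_n)'=J_n'/x_n$. Recall that $\sigma_n^\pm=\frac12(J_n\pm J_nx_n\cos\theta_n)+O(\eta)$ and $\Gamma=1+O(\eta)$. Hence $\Sigma_n^\pm>0$ and $\ell\ge\zeta/C$. The terms of $P_n^\pm\Sigma_n^\pm$ which contain a derivative of $\varpi$ add up to
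\[
\tfrac12J_n'\mp(J_nx_n)'\cos\theta_n+O_2(\rho\mu^6).
\]
The error collects the terms with $\psi'$, of size $\rho\mu^{10}/\zeta$, those with a factor $\eta$, of size $\rho\eta/\zeta$, and those of higher order, of size $(\rho/\zeta)^2$. The remaining terms are given by \eqref{Psig}. Since $\Phi_n=O(\eta^3)$ and $\eta^4=\rho\mu^{10}$, we get
\[
P_n^\pm\Sigma_n^\pm=\Big(\Phi_n+\frac{J_n'}{x_n}\Big)\Big(\frac{x_n}2\mp\cos\theta_n\Big)+O_2(\rho\mu^6).
\]
Outside Phase 3, $\Phi_n=J_n'=0$. In Phase 3, \eqref{flux} and \eqref{psi} give $\Phi_n+J_n'/x_n=O_2(\eta^4)$. Thus $P_n^\pm\Sigma_n^\pm=O_2(\rho\mu^6)$. By \eqref{lift}, $1/\ell=O_2(\mu^{-4})$, and a lift $Q_n^\pm$ of $\Sigma_n^\pm$ satisfies \eqref{goal}.

Where $\varpi$ is constant the two definitions of $Q$ agree up to a constant phase, so the pieces can be glued.

\emph{Step 3: the final state.} At the end $J_1=\beta_1=x_1=\psi=0$. Hence $\sigma_1^\pm=0$, while $\Gamma$ and $\sigma_2^\pm$ are even and $\pi$-periodic. Let $\tilde\theta=2\theta$ if $x_2>0$, and $\tilde\theta=2\theta+\pi$ otherwise. In this variable
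\[
\Gamma=1+\eta_{j+1}\big(2|x_2|\cos\tilde\theta+O(\eta)\big),
\]
and $P_2^\pm$ is twice the operator $P_1^\pm$ associated with $\eta_{j+1}$. We therefore have a solution of \eqref{per} for $\eta_{j+1}$, with $G_1=G_2=0$ and $\psi=J_2=\beta_2=p_1=p_2=0$. Its parameters $(J_1,x_1,\beta_1)$ are the old $(J_2,|x_2|,\beta_2/\gamma_2)$. By uniqueness it defines a $(j+1,b_0)$-orbit. This proves (i).

\emph{Step 4: proof of} (ii). Move $b$ from $b_0$ to $b_1$ over a $\theta$-interval of length $\lambda\tau\ge1/\rho$, through the parameters of the $(j,b)$-orbits. Only $n=1$ is present, $J_1$ and $x_1$ are constant, and $\psi=0$. The second case of Step 2 applies.
\end{proof}

We also need to know that the energy can stay at one level for a long time. The \emph{moments} of a curve $X=(X_+,X_-)$ in $\mathbb C^2$ are the six functions
\[
a_\pm=|X_\pm|^2,\qquad m_\pm=\operatorname{Re}(\bar X_\pm X_\pm'),\qquad k_\pm=|X_\pm'|^2.
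\]
Let $\mathcal C\subset\R^6$ be the closed curve traced by the moments of $s\mapsto(\cos s,\sin s)$.

\begin{lemma}\label{lem-park}
For every $N\in\mathbb N$ there is $C$ such that the following holds for small $\alpha>0$. Let
\[
X_\pm''+\nu_\pm^2|X|^2X_\pm=h_\pm\qquad\text{on }[0,S],\quad S\le\alpha^{-N},
\]
with $|\nu_\pm-1|\le\alpha$ and $\int_0^S|h|\le\alpha$. If the moments of $X$ start within distance $\alpha$ of $\mathcal C$, they stay within distance $C\alpha$ of $\mathcal C$.
\end{lemma}

\begin{proof}
For $h=0$ the moments solve
\[
a_\pm'=2m_\pm,\qquad m_\pm'=k_\pm-\nu_\pm^2c\,a_\pm,\qquad k_\pm'=-2\nu_\pm^2c\,m_\pm,\qquad c=a_++a_-.
\]
This system has the first integrals $L_\pm=a_\pm k_\pm-m_\pm^2$ and $E=\sum_\pm k_\pm/(2\nu_\pm^2)+c^2/4$. On the level sets of $(L_+,L_-)$ it is Hamiltonian, with Hamiltonian $E$, for the form
\[
\sum_\pm\frac{da_\pm\wedge dm_\pm}{2\nu_\pm^2a_\pm}.
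\]
This form is smooth and nondegenerate near $\mathcal C$, because $da\wedge dm/a=dm\wedge dk/k$ on these level sets and $a_\pm+k_\pm=1$ on $\mathcal C$.

Fix a section transversal to $\mathcal C$. The return map preserves $(E,L_+,L_-)$. On each common level set it is an area-preserving map of a surface, which depends smoothly on $(E,L_\pm,\nu_\pm)$. For $E=3/4$, $L_\pm=0$ and $\nu_\pm=1$, it describes half a turn of the planar motion $X''=-|X|^2X$ near the unit circle. The radial equation $R''=-R^3+R^{-3}$ has frequency $\sqrt6$ at $R=1$. So the fixed point has multipliers $e^{\pm i\pi\sqrt6}$, which are not roots of unity.

The fixed point therefore persists for nearby parameters, and the map can be put in Birkhoff normal form to any finite order, smoothly in the parameters (see \cite{SM}). This gives a complex coordinate $Z$, vanishing at the fixed point, in which the return map increases $|Z|$ by at most $C|Z|^{N+2}$.

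As long as the moments remain near $\mathcal C$, the forcing changes the $l$-th return, and the values of $E$ and $L_\pm$, by at most $C\alpha_l$. Here $\alpha_l$ is the integral of $|h|$ over that turn. Hence
\[
|Z_{l+1}|\le|Z_l|+C|Z_l|^{N+2}+C\alpha_l,\qquad|Z_0|\le C\alpha,\qquad\sum_l\alpha_l\le\alpha.
\]
There are at most $\alpha^{-N}$ turns, so by induction $|Z_l|\le C'\alpha$ when $\alpha$ is small. The first integrals change by $O(\alpha)$ in total, and the claim follows.
\end{proof}

\section{Proof of Theorem \ref{main}: part (b)}

Let $\bar b,\tau\in(0,1]$ and $K>k$, with $\mu_k\le\tau$. Starting from a $(k,0)$-orbit at a time $\bar t\geq 0$, Proposition~\ref{prop-trans} defines $(z,c,b)$ on three consecutive intervals:
\begin{itemize}
\item on $I_1$, of length at most $\tau$, $b$ rises from $0$ to $\bar b$ at level $k$;
\item on $I_2$, $b=\bar b$ and $K-k$ transitions lead from level $k$ to level $K$;
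\item on $I_3$, of length at most $\tau$, $b$ returns to $0$ at level $K$.
\end{itemize}
We call this a \emph{block}, and assume that $I=I_1\cup I_2\cup I_3\subset[0,1]$.

The next result modifies the block so that the same force also drives a second trajectory, which has $b=0$ and stays at level $k$. The correction is found algebraically from the difference of the two trajectories, as with flat outputs in control theory \cite{FLMR}.

\begin{proposition}[Two trajectories with one force]\label{prop-two}
Let $k$ be large in terms of $\bar b$ and $\tau$. There are $C^2$ functions $q$ and $\tilde b$ on $I$, and $\tilde q$ on $[\bar t,1]$, such that $q$ and $\tilde q$ use only the levels $k,\dots,K$ and the following holds, with constants independent of $k$ and $K$.
\begin{itemize}
\item[(i)] $c=|q|^2+\tilde b^2c^{-1/2}$ and $|\tilde b'|\le C\bar b/\tau+C_{\bar b}\,\mu_k$. On $I_1\cup I_3$ we have $q=z$ and $\tilde b=b$.
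\item[(ii)] On $I_1\cup I_2$ we have $r[q,c]=r[\tilde q,|\tilde q|^2]$, and this vector has length at most $C_{\bar b}\,\mu_k$. After $I_2$, $r[\tilde q,|\tilde q|^2]=0$.
\item[(iii)] $\tilde q=q$ near $\bar t$, and after $I_2$ only level $k$ is present in $\tilde q$. On $[\bar t,1]$,
\[
|\tilde q|^2=1+O(\mu_k),\qquad\|(\I\tilde q)'\|^2=1+O(\mu_k),\qquad|\tilde q'|\le C\lambda_k.
\]
\end{itemize}
\end{proposition}

\begin{proof}
Let $r=r[z,c]$. On $I_2$ put $u_\omega=r_\omega/\omega$ for the frequencies of the levels $k+1,\dots,K$, and put $u=0$ outside $I_2$. Then $u\in C^2$ and $|u|\le C\mu_k/\lambda_k$.

Let $X\in\mathbb C^2$ satisfy $\big||X|^2-1\big|\le\bar b^2/10$. By \eqref{est}, $c-|X|^2\ge\bar b^2/3$ on $I_2$ when $k$ is large. Thus on $I_2$ the equation
\[
D+|u|^2D^{-2}=c-|X|^2
\]
has a unique solution $D\ge\bar b^2/4$, which is a smooth function of $|u|^2$ and $c-|X|^2$. Define $y=y(t,X)=-u/D$ on $I_2$, and $y=0$ elsewhere. Then
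\begin{equation}\label{cD}
|X|^2+|y|^2=c-D\qquad\text{on }I_2.
\end{equation}

Now let $X(t)$, indexed by the two frequencies of level $k$, solve
\[
X_\omega''+\omega^2\big(|X|^2+|y(t,X)|^2\big)X_\omega=\omega\,r_\omega,
\]
with the Cauchy data of $z$ at $\bar t$. The right-hand side vanishes after the first transition, and is extended by zero. In the variable $s=\lambda_k(t-\bar t)$ this is the equation of Lemma~\ref{lem-park}, on an interval of length at most $\mu_k^{-71}$, with
\[
\int|h|\ds\le C\mu_k+C\lambda_k\sup|y|^2\le C'\mu_k.
\]
For a $(k,0)$-orbit we have $\sigma_1^\pm=\frac12(1\pm\cos\theta)+O(\zeta_k)$ in $C^2$ and $\Omega=1+O(\zeta_k)$. By \eqref{lift}, the initial moments are within $O(\zeta_k)$ of $\mathcal C$. Lemma~\ref{lem-park}, with $N=72$, keeps the moments within $O(\mu_k)$ of $\mathcal C$. In particular $X$ never leaves the region where $y$ is defined, and it exists up to $t=1$.

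During the transition from level $j$ to level $j+1$ we have $|\partial_t^lX|\le C\lambda_k^l\le C\lambda_j^l$ for $l\le2$. So \eqref{est} gives
\begin{equation}\label{yest}
|\partial_t^ly|\le C_{\bar b}\,\mu_j\lambda_j^{l-1}\qquad(l=0,1,2).
\end{equation}
Set $\tilde q=(X,y)$ and $q=z+y$. Then (iii) holds.

At level $k$, both residuals in (ii) equal $r_\omega$. At the higher levels they vanish on $I_1$, while on $I_2$, by \eqref{cD},
\[
r[q,c]_\omega-r[\tilde q,|\tilde q|^2]_\omega=r_\omega+\omega Dy_\omega=0.
\]
The bound in (ii) follows from \eqref{est} and \eqref{yest}. Finally, on $I_2$ define $\tilde b>0$ by
\[
\tilde b^2=\bar b^2-\sqrt c\,\big(|z+y|^2-|z|^2\big),
\]
and let $\tilde b=b$ elsewhere. Then (i) follows from \eqref{constr}, \eqref{est} and \eqref{yest}.
\end{proof}

To turn $q$ into a trajectory of the Kirchhoff equation, we add at an auxiliary frequency $\Lambda$ the component
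\[
U=\tilde b\,c^{-1/4}\exp\Big(i\Lambda\int_{\bar t}^t\sqrt c\ds\Big).
\]
It vanishes near the ends of $I$, and it satisfies $|q|^2+|U|^2=c$. Moreover
\begin{equation}\label{aux}
\Lambda^{-1}|U''+\Lambda^2cU|\le2c^{1/4}|\tilde b'|+\Lambda^{-1}\big|(\tilde b\,c^{-1/4})''\big|.
\end{equation}
The essential point is that $q$ and $\tilde q$ do not depend on $\Lambda$, which can therefore be chosen last.

\begin{proof}[Proof of Theorem~\ref{main}: part (b)]
Let $T=11/10$ and $\tau_i=2^{-i-3}$ for $i\ge1$. Fix a real function $e_0$ with $\|e_0\|=1$ and spectrum in $\{\frac12\le|\xi|\le1\}$. For $t\ge1$ we define
\[
f(t)=\delta\,\big(\tfrac1{10}-|t-T|\big)^+e_0.
\]
Thus $f=\delta(t-1)e_0$ on $[1,T]$. On an interval $[0,T_*)$, with $T_*<1$, we shall construct a function $v$ and put $f=\N v$. On $[T_*,1]$ we put $f=0$.

\emph{Step 1: the initial data.} By \eqref{modes} and \eqref{est} there is $C_0$ such that, along any transition starting at level $j$, the part of the force carried by the levels has norm at most $C_0\mu_j$. Let $\delta_0=\delta$. Choose $K_0\ge j_0$ so large that $C_0\mu_{K_0}\le\delta_0$, and that the transitions of type (i) at all the levels $j\ge K_0$ have total duration at most $1/4$.

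Take a $(K_0,0)$-orbit $z$, and let $v$ have the Cauchy data of $\I z$ at a small time $t_*\le1/4$. On $[0,t_*]$ solve backwards
\[
\N v=\chi(t)\,(\N\I z)(t_*),
\]
where $\chi$ is continuous and increasing, vanishes on $[0,t_*/2]$, and $\chi(t_*)=1$. For small $t_*$ we have $\|\nabla v\|\ge1/2$ on this interval. The data $w_0=v(0)$ and $w_1=v'(0)$ have smooth, compactly supported Fourier transforms.

\emph{Step 2: the induction.} Suppose that $v$ has been defined up to a time at which it is the image under $\I$ of a $(K_{i-1},0)$-orbit, with $C_0\mu_{K_{i-1}}\le\delta_{i-1}$. We continue it by transitions with $b=0$ up to a level $k_i$, reached at a time $t_i$. We then continue it by $\I(q,U)$, for a block with parameters $\bar b_i,\tau_i,k_i,K_i$ and auxiliary frequency $\Lambda_i$. The total time used in all steps is at most $3/4$.

We also define a comparison function $v_i$ on $[0,T]$. It equals $v$ on $[0,t_i]$ and $\I\tilde q$ on $[t_i,1]$. On $[1,T]$ it is the band-limited solution of $\N v_i=f$ with matching Cauchy data. The parameters are chosen in the following order.

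\begin{enumerate}
\item Choose $\bar b_i$ so small that the term $C\bar b_i/\tau_i$ in Proposition~\ref{prop-two}(i) is at most $\delta_{i-1}/20$.

\item Choose $k_i>K_{i-1}$ so large that Proposition~\ref{prop-two} applies, that $C_{\bar b_i}\mu_{k_i}\le\delta_{i-1}/20$, that $\lambda_{k_i}$ exceeds all earlier auxiliary frequencies, and that
\[
\delta_i:=\exp(-\lambda_{k_i}^5/4)\le\delta_{i-1}/20.
\]
For the levels $j\ge k_i$, the error in \eqref{modes} is at most $3\delta_i^2$.

\item Choose $K_i>k_i$ with $C_0\mu_{K_i}\le\delta_i$. The function $v_i$ is now determined.

It is band-limited, belongs to $H^2(0,T;L^2)$ and satisfies \eqref{ic}. Its force and its energy are bounded independently of $i$. Write $\lambda=\lambda_{k_i}$. By Proposition~\ref{prop-two}(iii) and the choice of $k_i$, we have $\|\nabla v_i'\|\le C\lambda$ on $[0,T]$, and $\|\nabla v_i\|\ge1/2$ on $[0,1]$.

On $[1,T]$ the energy of $v_i$ lies in $[0.7,0.8]$, since it equals $\frac34+O(\mu_{k_i})$ at $t=1$ and $\int_1^T\|f\|\le1/200$. Hence $c_i:=\|\nabla v_i\|^2\le2$ there. Split $v_i=v_i^{\rm lo}+v_i^{\rm hi}$, where the first term has spectrum in $\{|\xi|\le1\}$ and the second at level $k_i$. The Fourier transform of $v_i^{\rm lo}$ is $\delta\,Y_i(t,\xi)\,\hat e_0(\xi)$, where
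\[
Y_i''+c_i|\xi|^2Y_i=t-1,\qquad Y_i(1)=Y_i'(1)=0.
\]
Therefore, on $[1,T]$,
\begin{equation}\label{probe}
\tfrac17(t-1)^3\le Y_i\le\tfrac16(t-1)^3,\qquad0\le Y_i'\le\tfrac12(t-1)^2.
\end{equation}
It follows that, on the same interval,
\[
\|\nabla v_i\|\ge\max\big\{\tfrac12-C\lambda(t-1),\ \tfrac\delta{14}(t-1)^3\big\}\ge\lambda^{-3}/C,
\]
with $C$ depending only on $\delta$. So Proposition~\ref{prop-stab} applies to $v_i$, with $\Theta\le C\lambda^4$ and $\RR_0=0$.

\item Choose $\ep_i<1/i$, smaller than the previous ones, with the following property. Every $g$ supported in $[t_*/2,2]$ with $\sup\|g\|\le1$ is $\ep_i$-admissible, and for such $g$
\begin{equation}\label{choice}
\sup_{[0,T]}\|g-\N v_i\|\le2\delta_i\quad\Longrightarrow\quad\int_0^T\RR\big(w_{\ep_i}[g]\,\big|\,v_i\big)\dt\le C\delta_i\exp(C\lambda_{k_i}^4).
\end{equation}
For a suitable $C$ independent of $i$, this holds whenever $\ep_i$ is small enough. Otherwise a sequence of counterexamples would contradict Proposition~\ref{prop-stab}. The right-hand side of \eqref{choice} tends to zero as $i\to\infty$.

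\item Choose the auxiliary frequency $\Lambda_i>\lambda_{K_i}$ so large that the last term of \eqref{aux} is at most $\delta_{i-1}/20$, and that $C_{\ep_i,T}(\Lambda_i-1)^{-1/3}\le1/i$, with the constant of Lemma~\ref{lem-inv}.
\end{enumerate}

By \eqref{modes}, \eqref{aux} and these choices, $\|\N v\|\le\delta_{i-1}$ throughout the $i$-th step. The step ends on a $(K_i,0)$-orbit, so the induction continues. Let $T_*=\lim_it_i\le3/4$. Since $v$ is $C^2$ on $[0,T_*)$ and $\delta_i\to0$, the source $f$ is continuous. It is supported in $[t_*/2,6/5]$, and $\sup\|f\|\le\delta$.

\emph{Step 3: the minimizers follow $v_i$.} Let $f^i$ be the part of $f$ whose spectrum lies in $\pm\operatorname{supp}\hat\varphi_{\Lambda_i}$. We check that $g=f-f^i$ satisfies the hypothesis of \eqref{choice}.
\begin{itemize}
\item On $[0,t_i]$ and on $[1,T]$ we have $g=\N v_i$.
\item On the intervals $I_1\cup I_2$ of the $i$-th block, Proposition~\ref{prop-two}(ii) and \eqref{modes} give $\|g-\N v_i\|\le6\delta_i^2$.
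\item From the end of $I_2$ to $t=1$, we have $\|g\|\le\delta_i$ and $\|\N v_i\|\le3\delta_i^2$.
\end{itemize}
Hence $|w_{\ep_i}[f-f^i]-v_i|_T\to0$. Lemma~\ref{lem-inv} gives $|w_{\ep_i}[f]-w_{\ep_i}[f-f^i]|_T\le1/i$. Since $f_{\ep_i}=f$ for large $i$, we conclude that
\begin{equation}\label{close}
|w_{\ep_i}-v_i|_T\to0.
\end{equation}

\emph{Step 4: the limit.} By Lemma~\ref{lem-en}, a subsequence of $w_{\ep_i}$ converges weakly in $H^1_{\rm loc}([0,\infty);L^2)$ to some $w$. By \eqref{close}, $w$ is also the weak limit of $v_i$ on $[0,T]$.

We now work on $[1,T]$. There $\|v_i^{\rm hi}\|\le C/\lambda_{k_i}\to0$. By the Arzel\`a--Ascoli theorem we may assume that $Y_i$ converges uniformly. Thus $v_i^{\rm lo}\to w$ in $C([1,T];H^2)$, and \eqref{probe} shows that $\Delta w(t)\ne0$ for $t>1$. We may also assume that $\|\nabla v_i^{\rm hi}\|^2$ converges weakly$^*$ in $L^\infty$ to some $\kappa$. Then $c_i$ converges weakly$^*$ to $\|\nabla w\|^2+\kappa$. Passing to the limit in $(v_i^{\rm lo})''=c_i\Delta v_i^{\rm lo}+f$ gives the equation in \eqref{defect}.

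It remains to bound $\kappa$ from below. Since $(v_i^{\rm hi})''=c_i\Delta v_i^{\rm hi}$,
\[
\|(v_i^{\rm hi})'\|^2-c_i\|\nabla v_i^{\rm hi}\|^2=\frac d{dt}\big(v_i^{\rm hi},(v_i^{\rm hi})'\big)\longrightarrow0
\]
in the sense of distributions. So every weak$^*$ limit of $\|(v_i^{\rm hi})'\|^2$ is at most $2\kappa$. On the other hand $c_i^2/4\le c_i/2$, and the lower bound on the energy together with \eqref{probe} gives
\[
0.7\le\tfrac12\|(v_i^{\rm hi})'\|^2+\tfrac12\|\nabla v_i^{\rm hi}\|^2+0.01.
\]
In the limit $\frac32\kappa\ge0.69$, so $\kappa\ge1/4$ almost everywhere. Therefore $\N w-f=\kappa\,\Delta w\ne0$ on $(1,T)$, and $w$ is not a weak solution of \eqref{kir}.
\end{proof}

\end{document}
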